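\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryD}{Corollary D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Chat{\widehat{C}}
\DeclareMathOperator\Or{O}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ric{Ric}

\begin{document}

\title{Surgery stability on the boundary of a curvature cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoelzel proved that an open, convex, $\Or(n)$-invariant cone $C$ of curvature operators is stable under surgery of codimension at least $c$ if the cylinder $S^{c-1}\times\R^{n-c+1}$ satisfies $C$. We treat cones which have the cylinder on their boundary. If the boundary is smooth there then, apart from two exceptional tangent hyperplanes, it suffices that the product metric on $S^{c-1}\times T^{n-c+1}$ can be deformed into $C$ through centrally symmetric metrics. For arbitrary boundary points we give an algebraic criterion in terms of the tangent cone.

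As a consequence, Hoelzel's hypothesis is necessary for $c=n$ and for no other value of $c$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about curvature conditions which survive a surgery although the cylinder on which the surgery is modelled does not satisfy them.

By a \emph{curvature cone} we mean a nonempty, open, convex, $\Or(n)$-invariant cone $C$ of algebraic curvature operators on $\R^n$. A metric \emph{satisfies $C$} if its curvature operator lies in $C$ in every orthonormal frame. Throughout, $3\le c\le n$ and
\[
 q=c-1,\qquad k=n-c,\qquad m=k+1,\qquad S=R_{S^q\times\R^m}.
\]
A surgery of codimension $c$ replaces an embedded $S^k\times D^c\subset M$ by the handle $D^m\times S^q$. The cone $C$ is \emph{stable} under such surgeries if they preserve the existence of a metric satisfying $C$. If $(M,g)$ satisfies $C$, we say that the surgery \emph{can be localized} if, for each $\epsilon>0$, the restriction of $g$ to the complement of $S^k\times D^c(\epsilon)$ extends over the handle to a metric satisfying $C$. If this is always possible, $C$ is \emph{locally stable in codimension $c$}.

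Hoelzel \cite[Theorem A]{Ho} showed that $C$ is stable under all surgeries of codimension at least $c$ provided that $S\in C$. This contains the theorems of Gromov--Lawson \cite{GL}, Schoen--Yau \cite{SY}, Micallef--Wang \cite{MW} and Wolfson \cite{Wo}. Korda\ss{} \cite{Ko} proved a version for families, again with $S\in C$. Recently Z.~Chen and H.~Zhang \cite{CZ2} went beyond this hypothesis for one particular cone: positive biorthogonal curvature on closed oriented four-manifolds survives surgery on circles. We prove general criteria for the case $S\in\partial C$. Except in Corollary D we assume $c\le n-1$.

For $\gamma\in\R$ and an $m$-plane $H\subset\R^n$ put
\[
 \ell_\gamma(R,H)=\sum_{i\le m<j}\sec(R)(e_i,e_j)+\gamma\sum_{i<j\le m}\sec(R)(e_i,e_j),
\]
where $e_1,\dots,e_n$ is an orthonormal basis whose first $m$ vectors span $H$. Call $S\in\partial C$ a \emph{regular} boundary point if $C$ has only one supporting hyperplane at $S$, and a \emph{smooth} one if $\partial C$ is a smooth hypersurface near $S$. At a regular point the supporting hyperplane is $\{\ell_\gamma(\cdot,\R^m)=0\}$ for some $\gamma$ (Lemma \ref{lem:slope}). We call $\gamma$ the \emph{slope} of $C$.

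An \emph{even deformation of the cylinder into $C$} is a smooth family $g_t$, $t\in[0,1]$, of metrics on $S^q\times T^m$ with three properties: $g_0$ is the product of the unit sphere and a flat torus; $g_t$ satisfies $C$ for $t>0$; and for some $J\in\Or(q+1)$ the map $\iota(\theta,x)=(J\theta,-x)$ is an isometry of every $g_t$.

\begin{theoremA}
Let $C$ be a curvature cone for which $S$ is a smooth boundary point, of slope $\gamma\notin\{q,-q/k\}$. Suppose that there is an even deformation of the cylinder into $C$. Then $C$ is stable under surgeries of codimension at least $c$, and locally stable in codimension $c$.
\end{theoremA}

Nothing is assumed about the order in $t$ at which $g_t$ enters $C$. The manifold $S^q\times T^m$ is a necessary test case, since it arises from $S^n$ by surgeries of codimension at least $c$. The following examples place the theorem among earlier results. Proofs are in section \ref{sec:ex}.

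\begin{enumerate}
\item \emph{The largest cones of given slope.} Every cone of slope $\gamma$ is contained in
\[
 C_\gamma=\{R\mid \ell_\gamma(R,H)>0\text{ for all $m$-planes }H\}.
\]
For $\gamma>0$ the cylinder is a smooth boundary point of $C_\gamma$. Theorem A applies to $C_\gamma$ for all $q,m\ge2$ if $0<\gamma<2/3$, and also if $\gamma\ge2$, $\gamma\ne q$. The deformation for $\gamma=2$, where $\ell_\gamma$ is the trace of the Ricci tensor on $H$, is due to H.~Chen and Y.~Zhang \cite{CZ1}. It enters the cone only at order $t^6$.

\item \emph{Slope one.} The condition $C_1$ is positive $m$-intermediate curvature. Brendle, Hirsch and Johne \cite{BHJ} proved that $S^q\times T^m$ has no such metric if $n\le7$. In these dimensions no cone of slope one is stable in codimension $c$, so the deformation cannot be omitted from Theorem A. On the other hand, Xu \cite{Xu} constructed such metrics when $(q-2)(k-1)>2$.

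\item \emph{Loss of symmetry.} If $k=1$ or $\gamma>q(k-1)/2k$, not even the surgery on a great sphere in the round $S^n$ can be localized with doubly warped handles (Proposition \ref{prop:nowarp}). The handles in Theorem A carry a periodic pattern instead.
\end{enumerate}

Our second criterion needs no regularity. Write $\R^n=V\oplus\R e\oplus W$ with $\dim V=q$ and $\dim W=k$, so that $S$ is the projection onto $\bigwedge^2V$. Let $[\lambda_1,\lambda_2,\lambda_3,\lambda_4]$ be the curvature operator which vanishes on $\bigwedge^2V$ and has these four eigenvalues on
\[
 V\wedge e,\qquad V\wedge W,\qquad e\wedge W,\qquad \textstyle\bigwedge^2W,
\]
respectively. We set
\[
 E=[0,1,-1,0],\qquad Z=[0,0,1,1],\qquad Z'=[0,0,0,1].
\]
For $S\in\overline C$, the open tangent cone of $C$ at $S$ is $\Chat=C+\R S$.

\begin{theoremB}
Let $C$ be a curvature cone with $S\in\overline C$. Suppose that $Z'$ lies in the closure of $\Chat$ and that, for some $a>0$, the cone $\Chat$ contains
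\[
 Z,\qquad P_a=[-a(a+1),a,0,-1],\qquad Q_a=[0,a,-(2a+1),0].
\]
Then $C$ is locally stable in codimension $c$. This applies in particular whenever $S$ is a regular boundary point of slope $0<\gamma<q(k-1)/2k$.
\end{theoremB}

Hoelzel's hypothesis is the case where $\Chat$ is the whole space. Here are two other cases.

\begin{enumerate}
\setcounter{enumi}{3}
\item \emph{Pinching.} The cone $\{\tr R>\binom q2^{1/2}|R|\}$, where $|R|$ is the Hilbert--Schmidt norm, has $S$ as a smooth boundary point of slope one. Like every cone of slope one, it is locally stable in codimension $c$ throughout Xu's range.

\item \emph{$j$-positive curvature operator.} This cone contains $S$ only for $j>qm+\binom m2$. If $k\ge3$ and $q\ge k+6$, Theorem B applies for all $j>qm$, that is, as soon as the product $S^q\times S^m$ of round spheres satisfies the condition.
\end{enumerate}

Both theorems begin with a deformation near the surgery sphere which needs much less than $S\in C$. It also reduces local stability to a single example.

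\begin{theoremC}
Let $C$ be a curvature cone which contains $S+bE$ for some $b\in\R$. Let $N^k$ be closed, and let $g,g'$ be metrics on $N\times D^c$ satisfying $C$. Then there is a metric satisfying $C$ which equals $g$ outside a prescribed neighborhood of $N\times\{0\}$ and is homothetic to $g'$ near $N\times\{0\}$. The homothety fixes $N$ and preserves its framing up to homotopy.

Consequently, $C$ is locally stable in codimension $c$ as soon as one surgery of codimension $c$, on one manifold satisfying $C$, can be localized.
\end{theoremC}

If $g$ and $g'$ have the same $1$-jet along $N$, the first assertion follows from the local flexibility theorem of B\"ar and Hanke \cite{BH}. Here the induced metrics, second fundamental forms and normal connections are unrelated.

\begin{corollaryD}
A curvature cone containing $R_{S^n}$ is stable under surgery of codimension $n$ if and only if it contains $R_{S^{n-1}\times\R}$. For each $c$ with $3\le c\le n-1$ there is a curvature cone containing $R_{S^n}$ which is stable under all surgeries of codimension at least $c$, and whose closure does not contain $R_{S^{c-1}\times\R^{n-c+1}}$.
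\end{corollaryD}

One may ask whether the mere existence of a metric satisfying $C$ on $S^q\times T^m$ implies stability, for every curvature cone containing $R_{S^n}$. The proof of Corollary D confirms this for $c=n$. For smaller $c$ we obtain it only under the hypotheses of Theorem A, and the general question remains open.

Several ideas are borrowed. Bending on a logarithmic scale goes back to \cite{GL,MW,Ho}. Paying for a change of lengths along a submanifold by curvature in the normal directions is the mechanism of the drawstrings in \cite{LNN,KX}. Doubly warped handles were used by Sha and Yang \cite{ShY}. Twisting the sphere factor and spreading the resulting gain by an auxiliary function appear in \cite{CZ1,CZ2}. The two-scale expansion in section \ref{sec:A} is the usual one of periodic homogenization \cite{BLP}.

Section \ref{sec:def} contains the deformation near a submanifold and the proof of Theorem C. In section \ref{sec:necks} the resulting end is prolonged to a thin neck. The handles for Theorems A and B are built in sections \ref{sec:A} and \ref{sec:B}. The last section treats the examples and Corollary D.

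\section{Conical ends and the proof of Theorem C}\label{sec:def}

Let $r$ denote the radial coordinate of $D^c$. A metric on $N\times D^c$ is \emph{adapted} if it has the form $g_N+g_{\R^c}+\Xi$, where the tensor $\Xi$ vanishes along $N\times\{0\}$. Every metric becomes adapted after an isotopy which fixes $N\times\{0\}$ and is supported near it. Such an isotopy does not affect a surgery, so we only consider adapted metrics.

\begin{theorem}\label{thm:cone}
Let $C$ be a curvature cone with $S+bE\in C$, and let $g$ be an adapted metric on $N^k\times D^c$ satisfying $C$, where $N$ is closed. Let $\bar g$ be any metric on $N$ and let $\bar r>0$. Then for every sufficiently small $A>0$ there is a metric on $N\times(D^c\setminus\{0\})$ which satisfies $C$, equals $g$ for $r\ge\bar r$, and for small $r$ equals
\begin{equation}\label{eq:cone}
 (1+A)\,dr^2+r^2g_{S^q}+\Lambda^2r^{-2bA}\,\bar g
\end{equation}
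with some constant $\Lambda>0$.
\end{theorem}

\subsection{Setup and curvature formulas}

We use freely that $C+\overline C\subset C$, and that averaging over a closed subgroup of $\Or(n)$ preserves $C$ and $\overline C$. We fix a smooth function $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$.

Consider a doubly warped product
\begin{equation}\label{eq:warp}
 ds^2+f(s)^2g_{S^q}+h(s)^2g_\kappa ,
\end{equation}
where $g_\kappa$ is the metric of $\R^k$ for $\kappa=0$ and of the unit sphere $S^k$ for $\kappa=1$. With $x=f'/f$, $y=h'/h$ and $e=\partial_s$, its curvature operator is
\begin{equation}\label{eq:curv}
\begin{gathered}
 R=\frac{1-f'^2}{f^2}\,S+D(f,h)+\frac{\kappa}{h^2}\,Z',\\
 D(f,h)=[-x'-x^2,\,-xy,\,-y'-y^2,\,-y^2].
\end{gathered}
\end{equation}
If $g_\kappa$ is replaced by an arbitrary metric, its curvature operator takes the place of $\kappa Z'$. In terms of the scale invariant quantities $X=fx$, $Y=fy$, $z=f/h$, and with a dot for $f\frac{d}{ds}$, the formula reads
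\begin{equation}\label{eq:state}
 f^2R=(1-X^2)S-XY\,E-Y^2Z+\kappa z^2Z'-[\dot X,0,\dot Y,0].
\end{equation}
We call $(X,Y)$ the \emph{state} of the metric. If $s$ increases towards $N$, then \eqref{eq:cone} has the constant state
\[
 \xi_A=(1+A)^{-1/2}(-1,bA),
\]
and its curvature operator is given by
\begin{equation}\label{eq:conecurv}
 r^2R=\frac{A}{1+A}\bigl(S+bE-Ab^2Z\bigr)+\Lambda^{-2}r^{2+2bA}R_{\bar g}.
\end{equation}

\begin{lemma}\label{lem:linear}
Let $S+bE\in C$ and let $g=g_N+g_{\R^c}+\Xi$ be adapted and satisfy $C$. There is $\eta\in(0,1)$ with the following property. Let $\alpha(r)$ and $v(r)$ be smooth functions with $v'=-b\alpha/r$, and put
\[
 \Theta=\alpha\,dr^2+(e^{2v}-1)g_N .
\]
Then $g+\Theta$ satisfies $C$ at each point where
\[
 0<r\le\eta,\qquad 0<\alpha\le\eta,\qquad |v|\le\eta,\qquad 0\le r\alpha'/\alpha\le2+\eta .
\]
Where in addition $r\le\eta\alpha$, the same holds for $g+\Theta-\chi(r/\rho)\Xi$ and for $g+\Theta-(1-\chi(r/\rho))\Xi$, for any $\rho>0$.
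\end{lemma}

\begin{proof}
Set $M_\sigma=S+[\sigma/2,\,b,\,b(\sigma-1),\,0]$. Then $M_0=S+bE\in C$, and the average of $M_0$ over $\Or(V\oplus\R e)$ is $\frac{q-1}{q+1}M_2$. By convexity $M_\sigma\in C$ for $0\le\sigma\le2$, and by openness on a slightly larger compact interval.

We work in finitely many charts of $N$ and in Cartesian coordinates on $\R^c$. Implied constants depend only on $g$, $b$ and $\chi$. The $(4,0)$-curvature tensor of a metric $G$ has the form
\[
 \mathcal L(\partial^2G)+G^{-1}*\partial G*\partial G,
\]
where $\mathcal L$ is linear with constant coefficients. We have $|\Theta|=O(\eta)$ and $|\partial\Theta|=O(\eta+\alpha/r)$. So adding $\Theta$ to $g$ changes the second summand by
\[
 O(\eta+\alpha/r+\alpha^2/r^2)=O(\eta)(1+\alpha/r^2).
\]
The terms of $\mathcal L(\partial^2\Theta)$ in which $g_N$ is differentiated obey the same bound. The remaining terms are the linearization of \eqref{eq:curv} at the Euclidean metric. In a frame which is orthonormal for $g_N+g_{\R^c}$ they equal
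\[
 \frac{\alpha}{r^2}S+\Bigl[\frac{\alpha'}{2r},\,-\frac{(e^{2v})'}{2r},\,-\frac{(e^{2v})''}{2},\,0\Bigr]
 =\frac{\alpha}{r^2}\bigl(M_\sigma+O(\eta)\bigr),\qquad \sigma=\frac{r\alpha'}{\alpha}.
\]
This frame is orthonormal for $g$ and for $g+\Theta$ up to $O(\eta)$. Hence
\[
 R_{g+\Theta}=R_g+\frac{\alpha}{r^2}M_\sigma+O(\eta)\Bigl(1+\frac{\alpha}{r^2}\Bigr).
\]
The operators $R_g$ and $M_\sigma$ range in a compact convex subset of $C$. Dividing by $1+\alpha/r^2$ gives the first claim for small $\eta$.

Since $\Xi=O(r)$, the tensor $\chi(r/\rho)\Xi$ has first derivatives $O(1)$ and second derivatives $O(1/r)$, uniformly in $\rho$. For the other two metrics the same computation therefore holds with $O(1/r)$ in place of $R_g$. If $r\le\eta\alpha$, then $1\le1/r\le\eta\alpha/r^2$, so the curvature operator is $\alpha r^{-2}(M_\sigma+O(\eta))\in C$.
\end{proof}

\subsection{Step 1: Initial bending}

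We begin the proof of Theorem \ref{thm:cone}. Fix $r_1<\min\{\eta,\bar r\}$. For small $A>0$ put
\[
 \alpha(r)=A\chi(r/r_1),\qquad v(r)=\int_r^{r_1}\frac{b\,\alpha(u)}{u}\,du,
\]
and consider the metric $g+\Theta-\chi(r/A^2)\Xi$. It equals $g$ for $r\ge r_1$. On $\{r_1/2\le r\le r_1\}$ it tends to $g$ in $C^2$ as $A\to0$, so it satisfies $C$ there. On $\{A^2/2\le r\le r_1/2\}$ we have $\alpha=A$ and $|v|=O(A|\log A|)$, and $\Xi$ is only altered where $r\le A^2\le\eta A$. Thus Lemma \ref{lem:linear} applies in this region.

For $r\le A^2/2$ the metric has the form \eqref{eq:cone}, with $g_N$ in place of $\bar g$. The coefficient $\Lambda^{-2}r^{2+2bA}=r^2e^{-2v}$ in \eqref{eq:conecurv} is increasing in $r$, hence it is $O(A^4)$. So $r^2R=A(S+bE+O(A))\in C$.

\subsection{Step 2: Changing the metric on $N$}

Now $A$ is fixed. We replace $g_N$ by $g_\tau=(1-\tau)g_N+\tau\bar g$, where $\tau=\tau(\log r)$ passes from $0$ to $1$ as $r$ decreases. Near a point with $r=r_0$, multiply the metric by $r_0^{-2}$. As coordinates use $r/r_0$ and normal coordinates of $g_{\tau(\log r_0)}$ magnified by $\Lambda r_0^{-1-bA}$. The $2$-jet of the metric then differs by
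\[
 O\bigl(|\tau'|+|\tau''|+r_0^{1+bA}/\Lambda\bigr)
\]
from the $2$-jet at $r=1$ of \eqref{eq:cone} with $\Lambda=1$ and $\bar g$ Euclidean. The latter metric satisfies $C$ by \eqref{eq:conecurv}. It suffices to let $\tau$ vary slowly, and only at very small radii. This proves Theorem \ref{thm:cone}. \qed

\subsection{Proof of Theorem C}

We pass from the conical end back to a smooth metric. Write $g'=\bar g+g_{\R^c}+\Xi'$, and let $\eta$ be the constant of Lemma \ref{lem:linear} for $g'$. Choose a smooth function $\omega:(0,\infty)\to(0,1]$ which is a multiple of $u^{2+\eta}$ near $0$, equals $1$ for $u\ge\frac12$, and satisfies $0\le u\omega'/\omega\le2+\eta$. On $\{r\le2\rho\}$ put
\[
 \alpha(r)=A\omega(r/\rho),\qquad v(r)=-\int_0^r\frac{b\,\alpha(u)}{u}\,du,\qquad \Theta=\alpha\,dr^2+(e^{2v}-1)\bar g .
\]
Here $|v|=O(A)$ uniformly in $\rho$, and $v(\rho)$ does not depend on $\rho$. Fix $A$ so small that $A\le\eta$, $|v|\le\eta$, and Theorem \ref{thm:cone} applies to $g$ and $\bar g$. Let $\Lambda$ be the constant it provides.

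For $\rho\le\eta A/2$, Lemma \ref{lem:linear} shows that $g'+\Theta-(1-\chi(r/\rho))\Xi'$ satisfies $C$ on $\{0<r\le2\rho\}$. Near $N$ we have $\partial^j\Theta=O(r^{2+\eta-j})$. Replacing $\Theta$ by $(1-\chi(r/\epsilon))\Theta$ therefore gives a metric which is $O(\epsilon^\eta)$-close to $g'$ in $C^2$ on $\{r\le\epsilon\}$. For small $\epsilon$ it satisfies $C$ everywhere, and it equals $g'$ near $N$.

On $\{\rho\le r\le2\rho\}$ this metric has the form \eqref{eq:cone} with the constant $\Lambda'=e^{v(\rho)}\rho^{bA}$. The dilation $r\mapsto\lambda r$ with $\lambda^{1+bA}=\Lambda/\Lambda'$ is a homothety onto the metric \eqref{eq:cone} with the constant $\Lambda$. Moreover
\[
 (\lambda\rho)^{1+bA}=\Lambda e^{-v(\rho)}\rho\longrightarrow0\qquad\text{as }\rho\to0 .
\]
So for small $\rho$ the annulus is mapped into the conical end of Theorem \ref{thm:cone}, and after rescaling the two metrics fit together. This is the first assertion. For the second, take $N=S^k$, let $g'$ be the metric whose surgery can be localized, and carry out that surgery inside the implanted neighborhood. \qed

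\section{Thin necks}\label{sec:necks}

From now on $S\in\overline C$. The open sets $C-\lambda S$ increase with $\lambda$ and exhaust $\Chat$. Therefore
\begin{equation}\label{eq:absorb}
 \mathcal K+\lambda S\subset C\quad\text{for every compact $\mathcal K\subset\Chat$ and all large $\lambda$.}
\end{equation}

\begin{lemma}\label{lem:slope}
If $S$ is a regular boundary point, then $\Chat=\{\ell>0\}$, where $\ell=\ell_\gamma(\cdot,V^\perp)$ for some $\gamma$. Moreover $R_{S^{q+1}\times\R^k}\in C$.
\end{lemma}

\begin{proof}
The functionals which are positive on $\Chat$ are those supporting $C$ at $S$. So $\Chat$ is a half-space $\{\ell>0\}$, and $\ell$ is invariant under $\Or(V)\times\Or(V^\perp)$. As $\ell(S)=0$, we have
\[
 \ell=\beta\tr_{V\wedge V^\perp}+\gamma\tr_{\wedge^2V^\perp}.
\]
Let $S_\theta$ arise from $S$ by a rotation through a small angle $\theta\neq0$ in a plane spanned by $e$ and a vector of $V$. Then $0\le\ell(S_\theta)=\beta(q-1)\sin^2\theta$. If $\beta=0$, then $\ell$ would support $C$ at the regular point $S_\theta$ too. It would thus be proportional to its own rotated copy, which is false for $\tr_{\wedge^2V^\perp}$. So $\beta>0$, and we normalize $\beta=1$. Explicitly,
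\begin{equation}\label{eq:ell}
 \ell[\lambda_1,\lambda_2,\lambda_3,\lambda_4]=q\lambda_1+qk\lambda_2+\gamma k\lambda_3+\gamma\tbinom k2\lambda_4 .
\end{equation}
In particular $[1,0,0,0]+\lambda S\in C$ for large $\lambda$. The average of this operator over $\Or(V\oplus\R e)$ is a positive multiple of $R_{S^{q+1}\times\R^k}$.
\end{proof}

Suppose that two metrics \eqref{eq:warp} satisfy $C$, and that the first ends with the values of $(X,Y,z)$ with which the second begins. After rescaling, their warping functions join to $C^1$ functions. Since \eqref{eq:curv} is affine in $(f'',h'')$ and $C$ is open and convex, mollifying near the joint gives a smooth metric satisfying $C$. We refer to this as \emph{gluing}.

\begin{definition}
A state $(X,Y)$ is \emph{attainable} if the following holds for every $(M,g)$ satisfying $C$, every embedded $S^k\times D^c$ and every $\epsilon>0$. The complement of some smaller open tube carries a metric satisfying $C$ which equals $g$ outside $S^k\times D^c(\epsilon)$. Near the boundary it has the form \eqref{eq:warp} with $\kappa=1$ and $s$ increasing towards the boundary, and it ends in the state $(X,Y)$ with $z<\epsilon$.

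A vector in $\R^2$ is an \emph{attainable direction} if all its sufficiently small positive multiples are attainable states.
\end{definition}

To prove local stability it is now enough to find one attainable state and, for every small $z$, a metric on $D^m\times S^q$ satisfying $C$ which begins as a doubly warped product with this state and this value of $z$.

A \emph{profile} is a pair $(f,h)$ on a compact interval for which \eqref{eq:warp} satisfies $C$ with $\kappa=0$. After multiplying $h$ by a large constant it also satisfies $C$ with $\kappa=1$. Hence a profile can be glued to any end which has its initial state and small enough $z$, and this multiplies $z$ by a fixed factor. In particular, if the initial state of a profile is attainable, so is the final one.

\begin{lemma}\label{lem:thin}
Let $S\in\overline C$ and $S+bE\in C$.
\begin{enumerate}
\item For all small $A_*>0$ the direction $(-1,bA_*)$ is attainable.
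\item Let $D(f,h)\in\Chat$ on $[s_0,s_1]$. If $(x,y)(s_0)$ is an attainable direction, then so is $(x,y)(s_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Sigma$ be the open set of all $(X,Y)$ with $(1-X^2)S-XYE-Y^2Z\in C$. Run through a compact path in $\Sigma$ slowly, and solve $\dot f=Xf$, $\dot h=Yh$, $\dot s=f$. By \eqref{eq:state} this yields a profile with the given states.

Choose $A_*$ such that $S+bE-Ab^2Z\in C$ for $0\le A\le A_*$. Then $\xi_A\in\Sigma$ for $0<A\le A_*$. Multiplying a state by $\epsilon\in(0,1]$ changes the operator $R$ in the definition of $\Sigma$ into $\epsilon^2R+(1-\epsilon^2)S$. So $\epsilon\xi_{A_*}\in\Sigma$ as well. Theorem \ref{thm:cone} with $\bar g=g_{S^k}$ provides an end with state $\xi_A$ for some $A\le A_*$, on which $z=r^{1+bA}/\Lambda$ tends to zero. We glue to it a profile leading through $\xi_{A_*}$ to $\epsilon\xi_{A_*}$.

(2) By \eqref{eq:curv} and \eqref{eq:absorb}, the pair $(\epsilon f,h)$ is a profile for all small $\epsilon$. Its states are $\epsilon f\cdot(x,y)$.
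\end{proof}

\section{Proof of Theorem A}\label{sec:A}

Surgeries of codimension greater than $c$ are covered by Lemma \ref{lem:slope} and Hoelzel's theorem. In codimension $c$, the handle will be the part of $S^q\times\R^m$ over a very large ball. Near its boundary it is conformal to the cylinder. Further inside, the periodic deformation $g_t$ is slowly switched on. We write
\[
 \mu=q+\gamma k\ne0 .
\]

\subsection{Step 1: Reaching a conformally cylindrical neck}

By \eqref{eq:ell} we have $\ell(E)=k(q-\gamma)\ne0$. So $E$ or $-E$ lies in $\Chat$, and $S+bE\in C$ for some $b$. Lemma \ref{lem:thin}(1) gives an attainable direction $(x_0,y_0)$. Furthermore
\[
 \ell(D(f,h))=-(qx+\gamma ky)'+(\text{a quadratic form in }x,y).
\]
For large $\lambda$, the function $qx+\gamma ky$ decreases strictly along the segment from $(x_0,y_0)$ to $-\lambda(\mu,\mu)$. Let $(x,y)$ traverse this segment at a high constant speed. Then $\ell(D(f,h))>0$, so by Lemma \ref{lem:thin}(2) the direction $-(\mu,\mu)$ is attainable.

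\subsection{Step 2: Modulating the deformation}

Let $\Phi$ be the signed distance from $\partial C$, positive in $C$ and scaled so that $d\Phi_S=\ell$. It is $\Or(n)$-invariant and smooth near the orbit of $S$. For a metric $G$ and a function $u$ set
\[
 F(G,u)=\Phi\bigl(e^{2u}R_{e^{2u}G}\bigr).
\]
This is a smooth function of the $2$-jet of $G$ and of the first two derivatives of $u$, as long as these are close to those of $g_0$ and $0$. Where $F(G,u)>0$, the metric $e^{2u}G$ satisfies $C$. We lift the $g_t$ to $S^q\times\R^m$. In this step and the next, $x$ and $y$ denote points of $\R^m$.

\begin{proposition}\label{prop:mod}
There are $t_1>0$, $K>0$ and smooth functions $a^{ij}$ on $[0,t_1]$, with $(a^{ij}(0))=-\mu\,\mathrm{Id}$, such that the following holds. Let $\tau$ and $U$ be smooth functions on a ball $\Omega\subset\R^m$ with $0\le\tau\le t_1$, whose derivatives of orders one to four are bounded by $L$. Then for $0<\delta\le\delta_0(L)$ there is a metric $G_\delta$ on $S^q\times\delta^{-1}\Omega$ with
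\begin{multline*}
 F\bigl(G_\delta,U(\delta x)\bigr)\ge\Phi(R_{g_t})\big|_{t=\tau}
 +\delta^2\sum a^{ij}(\tau)\,\partial_i\partial_jU\\
 -K\delta^2\bigl(|\partial U|^2+|\partial\tau|^2+|\partial^2\tau|\bigr)-K'(L)\,\delta^3 .
\end{multline*}
Here $\tau$, $U$ and their derivatives are evaluated at $y=\delta x$. Over open sets on which $\tau$ vanishes, $G_\delta=g_0$.
\end{proposition}

\begin{proof}
\emph{The linear problem.} Choose $\nu>0$ with $q+\nu\gamma k>0$. Put $B=g_{S^q}+\nu g_{T^m}$ and
\[
 L_t\psi=\frac{d}{d\epsilon}\Big|_{\epsilon=0}F(g_t+\epsilon\psi B,0).
\]
For $t=0$, the sum of the mixed sectional curvatures has first variation $-\frac12(q\Delta_{T^m}+\nu m\Delta_{S^q})\psi$. The sum over the planes tangent to $T^m$ has first variation $-\frac12\nu k\Delta_{T^m}\psi$. So
\[
 L_0=-\tfrac12\bigl((q+\nu\gamma k)\Delta_{T^m}+\nu m\,\Delta_{S^q}\bigr).
\]
This operator is elliptic and self-adjoint on $S^q\times T^m$, and its kernel consists of the constants. Thus $(\psi,\lambda)\mapsto L_t\psi-\lambda$ is an isomorphism from $\{\psi\in C^{2,1/2}\mid\int\psi=0\}\oplus\R$ onto $C^{0,1/2}$ for $t=0$, and hence for $t\in[0,t_1]$ if $t_1$ is small. Integrals refer to $g_0$. Each smooth function $\varphi$ on $S^q\times T^m$ therefore determines a unique function $\mathcal G_t\varphi$ of mean zero and a unique constant $\langle\varphi\rangle_t$ with
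\[
 L_t\,\mathcal G_t\varphi+\varphi=\langle\varphi\rangle_t .
\]
By elliptic regularity, smooth families $\varphi_t$ give smooth families of solutions. Since $L_t$ commutes with $\iota^*$, uniqueness shows that $\langle\iota^*\varphi\rangle_t=\langle\varphi\rangle_t$. In particular
\begin{equation}\label{eq:odd}
 \langle\varphi\rangle_t=0\qquad\text{if }\iota^*\varphi=-\varphi .
\end{equation}

\emph{The expansion.} Let $p$ denote the image of $(\theta,x)$ in $S^q\times T^m$, and write $w=(w_1,w_2)=(\tau,U)$. We set
\[
 G_\delta=g_{\tau(y)}+\bigl(\delta\psi_1(p,y)+\delta^2\psi_2(p,y)\bigr)B,\qquad y=\delta x,
\]
with $\psi_1,\psi_2$ to be chosen. Differentiation in $x$ acts on functions of $(p,y)$ as $\partial_x+\delta\partial_y$. So the jets which enter $F$ are polynomials in $\delta$ whose coefficients are functions of $(p,y)$. Taylor's formula gives
\[
 F\bigl(G_\delta,U(\delta x)\bigr)=\Phi(R_{g_t})\big|_{t=\tau}+\delta(L_\tau\psi_1+\varphi_1)+\delta^2(L_\tau\psi_2+\varphi_2)+O(\delta^3).
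\]
Here $L_\tau$ acts on the variable $p$, the term $\varphi_1$ involves neither $\psi_1$ nor $\psi_2$, and $\varphi_2$ does not involve $\psi_2$.

The first order term has the form
\[
 \varphi_1=\sum_{i,l}\varphi^{il}(\tau,p)\,\partial_iw_l ,
\]
with smooth coefficients that depend only on $\Phi$ and the family $g_t$. Because each $g_t$ is $\iota$-invariant, pulling back the pair $(g_{\tau(\delta x)},U(\delta x))$ by $\iota$ has the same effect as replacing $w(y)$ by $w(-y)$. This reverses the sign of $\partial w$, so $\iota^*\varphi^{il}=-\varphi^{il}$. By \eqref{eq:odd}, the choice $\psi_1=\mathcal G_\tau\varphi_1$ removes the term of order $\delta$.

This $\psi_1$ is linear in $\partial w$. Consequently $\varphi_2$ is the sum of a linear form in $\partial^2w$ and a quadratic form in $\partial w$, with coefficients that are smooth functions of $(\tau,p)$. We take $\psi_2=\mathcal G_\tau\varphi_2$, so that the coefficient of $\delta^2$ becomes $\langle\varphi_2\rangle_\tau$. Let $a^{ij}(\tau)$ be the coefficient of $\partial_i\partial_jU$ in this expression. All its other terms are bounded by a fixed multiple of $|\partial U|^2+|\partial\tau|^2+|\partial^2\tau|$. The $2$-jet of $G_\delta$ involves at most four derivatives of $w$, so the remainder is controlled by $L$.

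Finally suppose that $\tau$ vanishes on an open set. There the formula for a conformal change gives
\[
 F\bigl(g_0,U(\delta x)\bigr)=\delta^2\bigl(-\mu\Delta U+\mathrm{const}\cdot|\partial U|^2\bigr)+O(\delta^4),
\]
independently of $p$. Hence $\varphi_1=\psi_1=0$, the function $\varphi_2$ does not depend on $p$, and $\psi_2=0$. This also identifies $a^{ij}(0)$.
\end{proof}

\subsection{Step 3: The handle}

Let $\Omega=\{|y|\le\varrho\}$ with $\varrho$ large, and put $s=\varrho-|y|$. Choose $s_1>0$ with $4Ks_1^2/\mu^2\le\frac14$. Let $U=U(s)$ be a smooth function which is constant for $s\ge2s_1$ and satisfies
\[
 U(s)=-\frac1\mu\Bigl(s_1s+\frac{s^2}{2}\Bigr)\qquad\text{for }0\le s\le s_1 .
\]
Let $\tau=t_0(1-\chi(s/s_1))$ with $0<t_0\le t_1$. The derivatives of $U$ and $\tau$ on $\Omega$ are bounded independently of $\varrho$. For $0\le s\le s_1$ we have $K|\partial U|^2\le\frac14$ and
\[
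 \sum a^{ij}(\tau)\partial_i\partial_jU=1+O(t_0+\varrho^{-1}),\qquad |\partial\tau|^2+|\partial^2\tau|=O(t_0).
\]
Fix $t_0$ so small that, for all large $\varrho$, the total coefficient of $\delta^2$ in Proposition \ref{prop:mod} is at least $\frac12$ in this region. The term $\Phi(R_{g_t})$ is nonnegative. For $s\ge s_1$ it equals $\Phi(R_{g_{t_0}})$, which has a positive minimum. It follows that
\[
 F\bigl(G_\delta,U(\delta x)\bigr)\ge\delta^2/4\qquad\text{on }S^q\times\delta^{-1}\Omega
\]
for all small $\delta$, uniformly for large $\varrho$. By Step 1 we can fix such a $\delta$ for which the state $-\frac{\delta s_1}{\mu}(1,1)$ is attainable.

On the collar $0\le s<s_1/2$ the metric $e^{2U}G_\delta$ equals
\[
 e^{2U(s)}\bigl(\delta^{-2}ds^2+g_{S^q}+\delta^{-2}(\varrho-s)^2g_{S^k}\bigr).
\]
Replace $\varrho-s$ here by $\varrho-s(1-\chi(4s/s_1))$. This changes the curvature by $O(\varrho^{-1})$, so $F\ge\delta^2/8$ still holds for large $\varrho$. The handle now begins with
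\[
 X=Y=\delta U'(0)=-\delta s_1/\mu,\qquad z=\delta/\varrho .
\]
Every small value of $z$ occurs. Gluing completes the proof of Theorem A. \qed

\begin{remark}\label{rem:robust}
Once $\delta$ is fixed, the construction uses only the following data: the operator $R_{S^{q+1}\times\R^k}$; the segment $S+bE-Ab^2Z$, $0\le A\le A_*$; one profile from $\xi_{A_*}$ to the initial state of the handles; and the handles for large $\varrho$. Up to positive factors, all curvature operators in this list lie in one compact subset of $C$. Every curvature cone containing this subset is therefore stable under surgeries of codimension at least $c$. Indeed, Theorem \ref{thm:cone} and the passage from $\xi_A$ to $\xi_{A_*}$ apply to any cone containing the segment, and the rest is gluing.
\end{remark}

\section{Proof of Theorem B}\label{sec:B}

For a unit vector $w\in W$, the projection onto $\bigwedge^2(V\oplus\R w)$ is a positive multiple of an average of $S$, so it lies in $\overline C$. Its average over $\Or(W)$ is $S+[0,1/k,0,0]$. Hence $[0,1,0,0]$ lies in the closure of $\Chat$. Together with $Q_a\in\Chat$ this gives
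\begin{equation}\label{eq:EG}
 [0,1,-\Gamma,0]\in\Chat\qquad\text{for }0<\Gamma\le2+1/a .
\end{equation}
In particular $S+bE\in C$ for some $b>0$. By Lemma \ref{lem:thin}(1), the direction $(-1,\rho_0)$ is attainable for some $\rho_0\in(0,1/a)$.

\subsection{Step 1: Turning the direction}

Put $\zeta(\rho)=1-a(a+1)\rho^2$. For small $\eta>0$ we solve
\[
 x'=-\zeta(\rho)x^2,\qquad \rho'=-\eta x,\qquad y=-\rho x,
\]
starting from $x=-1$, $\rho=\rho_0$. Since $d\log|x|/d\rho=\zeta/\eta$, the solution exists, with $x<0$, until $\rho=1/a$. By \eqref{eq:curv} and the identity $\zeta+\rho=(1-a\rho)(1+(a+1)\rho)$,
\begin{align*}
 x^{-2}D(f,h)+\eta[0,0,1,0]&=[\zeta-1,\,\rho,\,-\rho(\zeta+\rho),\,-\rho^2]\\
 &=\rho^2P_a+\rho(1-a\rho)\,[0,1,-1-(a+1)\rho,0].
\end{align*}
For $\rho_0\le\rho\le1/a$ the right side lies in $\Chat$ by \eqref{eq:EG}. So $D(f,h)\in\Chat$ if $\eta$ is small. By Lemma \ref{lem:thin}(2), the direction $(-1,1/a)$ is attainable.

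\subsection{Step 2: The handle}

Choose $\eta>0$ such that $P=P_a+\eta[-a,0,1,0]\in\Chat$. On $[0,\pi/2]$ consider
\[
 \hat f=1-a\vartheta s\chi(s),\qquad \hat h=\cos s+\vartheta s\chi(s).
\]
The operator $D(\hat f,\hat h)+\hat h^{-2}Z'$ equals $Z$ for $s\ge1$, and it is $Z+O(\vartheta)$ everywhere. Fix $\vartheta>0$ so small that it stays in $\Chat$. By \eqref{eq:absorb}, for small $\epsilon$ the pair $(\epsilon\hat f,\hat h)$ defines a smooth metric on $D^m\times S^q$ satisfying $C$.

In front of it we glue the piece defined by
\[
 h'=\vartheta h^{-\eta},\qquad f=\epsilon h^{-a},\qquad h_0\le h\le1 .
\]
The values and first derivatives match at $h=1$. On this piece \eqref{eq:curv} becomes
\[
 y^{-2}R=a^2(X^{-2}-1)S+P+(h')^{-2}Z' .
\]
Since $h'\ge\vartheta$, the sum of the last two terms lies in a compact subset of $\Chat$ which does not depend on $h_0$ or $\epsilon$. By \eqref{eq:absorb} there is $X_0>0$ such that $R\in C$ wherever $|X|\le X_0$. We take $X_0$ so small that the state $X_0(-1,1/a)$ is attainable.

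The function $|X|=\epsilon a\vartheta h^{-a-1-\eta}$ is largest at $h=h_0$. Choose $\epsilon$ so that this value is $X_0$. Then $\epsilon\to0$ as $h_0\to0$, so the whole handle satisfies $C$ for small $h_0$. It begins in the state $X_0(-1,1/a)$ with $z=X_0h_0^\eta/(a\vartheta)$, and this takes every small value. Hence $C$ is locally stable in codimension $c$.

Finally let $S$ be regular of slope $0<\gamma<q(k-1)/2k$, and take $a=(k-1)/2$. By \eqref{eq:ell} we have $\ell(Z)>0$, $\ell(Z')\ge0$ and
\[
 \ell(P_a)=\frac{k-1}{4}\bigl(q(k-1)-2\gamma k\bigr)>0,\qquad
 \ell(Q_a)=\frac k2\bigl(q(k-1)-2\gamma k\bigr)>0 .
\]
This proves the last assertion of Theorem B. \qed

\section{Examples and the proof of Corollary D}\label{sec:ex}

\begin{proposition}\label{prop:Cgamma}
For $\gamma>0$, the operator $S$ is a smooth boundary point of $C_\gamma$, of slope $\gamma$. If $\gamma<2/3$ or $\gamma\ge2$, there is an even deformation of the cylinder into $C_\gamma$.
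\end{proposition}

\begin{proof}
Let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of the eigenvalues of the quadratic form $|\pi_V(\cdot)|^2$ on an $m$-plane $H$. These eigenvalues lie in $[0,1]$, and at most $q$ of them are nonzero. Thus $\sigma_1\le q$ and $2\sigma_2\le(1-1/q)\sigma_1^2$, and
\[
 \ell_\gamma(S,H)=(q-1)\sigma_1+(\gamma-2)\sigma_2\ge(q-1)\sigma_1(1-\sigma_1/q)+\gamma\sigma_2 .
\]
So $\ell_\gamma(S,\cdot)$ attains its minimum $0$ only at $V^\perp$, and this minimum is nondegenerate. It follows that $\Phi(R)=\min_H\ell_\gamma(R,H)$ is smooth near $S$, with differential $\ell_\gamma(\cdot,V^\perp)$ at $S$. This is the first claim.

Let $R^-$ be the part of $R$ which changes sign under the reflection in $V^\perp$. By symmetry, only $R^-$ contributes to the gradient of $\ell_\gamma(R,\cdot)$ at $V^\perp$. Hence, for $R$ near $S$,
\begin{equation}\label{eq:penalty}
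 \Phi(R)=\ell_\gamma(R,V^\perp)+O(|R^-|^2).
\end{equation}

It suffices to find an $\iota$-invariant family with $\Phi(R_{g_t})=t^2\varphi+O(t^3)$, where the mean $\bar\varphi$ of $\varphi$ is positive. Indeed, in the notation of section \ref{sec:A}, the family $g_t+t^2(\mathcal G_0\varphi)B$ is then $\iota$-invariant and has $\Phi=t^2\bar\varphi+O(t^3)$. We restrict it to small $t$.

\emph{The case $\gamma>2$.} For a nonconstant function $u$ on $S^q$ take
\[
 g_t=g_{S^q}+e^{2tu}dx_1^2+e^{-2tu}dx_2^2+dx_3^2+\dots+dx_m^2 .
\]
Here $R^-=0$. The mixed sectional curvatures add up to $-2t^2|\nabla u|^2$, and those tangent to $T^m$ add up to $t^2|\nabla u|^2$. So $\varphi=(\gamma-2)|\nabla u|^2$.

\emph{The case $\gamma<2/3$.} Let $T^m=(\R/2\pi\lambda^{-1}\mathbb Z)^m$, and let $\mathcal X\neq0$ be a Killing field of $S^q$. Let $g_t$ be the connection metric on $S^q\times T^m\to T^m$ whose horizontal space is spanned by $\partial_2+t\sin(\lambda x_1)\mathcal X$ and the $\partial_i$ with $i\ne2$. It is invariant under $x\mapsto-x$. The fibers are totally geodesic, and O'Neill's integrability tensor is determined by $A_{12}=\frac12t\lambda\cos(\lambda x_1)\mathcal X$. By O'Neill's formulas \cite[Theorem 9.28]{Be}, the mixed sectional curvatures add up to $2|A_{12}|^2$ and the horizontal ones to $-3|A_{12}|^2$. With respect to this splitting, $R^-$ is given by horizontal derivatives of the integrability tensor, so it is $O(t\lambda^2)$. Now \eqref{eq:penalty} yields
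\[
 \varphi=\tfrac14(2-3\gamma)\lambda^2\cos^2(\lambda x_1)|\mathcal X|^2+O(\lambda^4),
\]
which has positive mean for small $\lambda$.

\emph{The case $\gamma=2$.} By \cite[Theorem 1.1]{CZ1}, for all $q,m\ge2$ there is a smooth family starting at the product metric for which the sum of the $m$ smallest Ricci eigenvalues is $t^6/(4(q+1))+O(t^8)$. This family is even. It is torus invariant and is built from a matrix valued function and two connection forms on $S^q$. The reflection $J$ in the third coordinate of $\R^{q+1}$ preserves the function and reverses the forms. The remaining scalar correction is the unique mean zero solution of a Poisson equation with $J$-invariant data, so it is $J$-invariant too.
\end{proof}

This settles example (1). In example (2), the failure occurs in codimension exactly $c$, because higher codimensions are covered by Lemma \ref{lem:slope} and Hoelzel's theorem. Example (3) is the next statement; compare \cite{CZ2} for biorthogonal curvature.

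\begin{proposition}\label{prop:nowarp}
Let $S$ be a regular boundary point of $C$, of slope $\gamma$, and suppose that $k=1$ or $\gamma>q(k-1)/2k$. Then for small $\epsilon$ the round metric on the complement of the $\epsilon$-tube around a great sphere $S^k\subset S^n$ has no extension over the handle which is of the form \eqref{eq:warp} and satisfies $C$.
\end{proposition}

\begin{proof}
Given such an extension, put $u=hf'/f$ and $w=h'$. By \eqref{eq:curv} and \eqref{eq:ell}, the inequality $\ell(R)>0$ says that
\[
 h\,(qu+\gamma kw)'<-qu^2-q(k-1)uw+\gamma\tbinom k2(1-w^2).
\]
For $k=1$ the right side is nonpositive. For $k\ge2$ its quadratic part is negative definite by assumption. In both cases $qu+\gamma kw$ decreases whenever it lies below a certain level, which does not depend on $\epsilon$. At the boundary of the tube, $u=-\cos^2\epsilon/\sin\epsilon$ and $w=\sin\epsilon$, so the initial value of $qu+\gamma kw$ tends to $-\infty$ as $\epsilon\to0$. At the center of $D^m$, however, $(u,w)=(0,-1)$. This is a contradiction.
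\end{proof}

In example (4), the differential at $S$ of $\tr R-\binom q2^{1/2}|R|$ is $\tr-\langle S,\cdot\rangle=\ell_1(\cdot,V^\perp)$. The inequality $1<q(k-1)/2k$ is equivalent to $(q-2)(k-1)>2$.

In example (5) the cones increase with $j$, so it is enough to treat $j=qm+1$. An operator $[\lambda_1,\dots,\lambda_4]$ lies in $\Chat$ if the sum of its $qm+\binom m2$ eigenvalues on $(\bigwedge^2V)^\perp$ is positive after the $\binom m2-1$ largest are removed. This sum is $1$ for $Z$. It is at least $q(k-2)-k^2+1$ for $P_1$, and at least $(q-3)k-\binom m2+1$ for $Q_1$. Both bounds are positive if $k\ge3$ and $q\ge k+6$. Finally, $S$ and $Z'$ are nonnegative, so they lie in $\overline C$.

\begin{proof}[Proof of Corollary D]
Write $I=R_{S^n}$. Let $c=n$, and suppose that $I\in C$ and $S\notin C$. Then $0\notin C$, and averaging over $\Or(n)$ shows that $\tr>0$ on $C$. Assume that some $R\in C$ has $\Ric(R)(e,e)\le0$. Its average over $\Or(n-1)$ is $\alpha S-\beta I$ with $\beta\ge0$, and $\alpha>0$ because the trace is positive. Adding $\beta I$ gives $S\in C$, a contradiction. So $C$ implies positive Ricci curvature. By Myers' theorem $S^1\times S^{n-1}$ has no metric satisfying $C$, although it arises from $S^n$ by a surgery of codimension $n$. The converse is Hoelzel's theorem.

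Now let $3\le c\le n-1$. By Proposition \ref{prop:Cgamma}, Theorem A applies to $C_{1/2}$. For small $\epsilon>0$ the curvature cone
\[
 C=\{R\mid R-\epsilon(\tr R)I\in C_{1/2}\}
\]
contains $I$ and the compact set of Remark \ref{rem:robust}. So it is stable under surgeries of codimension at least $c$. But $\ell_{1/2}(S-\epsilon(\tr S)I,V^\perp)<0$, and hence $S\notin\overline C$.
\end{proof}

\end{document}
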